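# Gaussian lower bounds for the Boltzmann equation in rough domains, with or without angular cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the Boltzmann equation with bounded local moments immediately satisfy $f\ge ce^{-C|v|^2}$ up to the boundary. This holds with or without angular cutoff, in every bounded connected Lipschitz domain, for any mixture of specular and diffuse reflection. For specular reflection, cusps are allowed. No continuity of the solution is assumed. The bound is uniform in time if the total mass, energy and entropy are controlled.

## 1. Introduction

Let $d\ge2$, $z=(t,x)$ and $X=\partial_t+v\cdot\nabla_x$. We study
$$Xf=Q(f,f)\quad\text{in }(0,T)\times\Omega\times\mathbb R^d,\qquad Q(f,g)=\int_{\mathbb R^d}\int_{\mathbb S^{d-1}}\mathsf B\,(f'_*g'-f_*g)\,d\sigma\,dv_* .$$
Here $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$ and $\mathsf B=\Phi(|v-v_*|)b(\theta)$, where $\theta$ is the angle between $v-v_*$ and $\sigma$. The gain term is denoted by $Q^+$. A kernel is non-cutoff of order $\nu\in(0,2)$ if $b\approx\theta^{1-d-\nu}$ near $0$.

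### 1.1 Previous results

Lower bounds for the homogeneous equation are due to Carleman [Ca] and Pulvirenti–Wennberg [PW]. Mouhot [Mo] treated the torus. The following results all assume upper bounds on local moments.

* **Convex domains.** Briant [B1, B2] treated continuous mild solutions in $C^2$ convex domains, with specular or diffuse reflection. With cutoff the bound is Gaussian. Without cutoff he assumes a $W^{2,\infty}_v$ bound and obtains $ce^{-C|v|^m}$ for $m>2\log_2\frac4{2-\nu}$.
* **Non-convex domains.** Su [Su] extended these results to connected $C^2$ domains in $\mathbb R^3$ with Maxwell reflection. The non-cutoff bound is again weaker than Gaussian. As in [B1, B2], the constants depend on a modulus of continuity.
* **Non-cutoff, without boundary.** Imbert–Mouhot–Silvestre [IMS] proved the Gaussian bound on the torus for hard and moderately soft potentials. They assume, at every $(t,x)$, a lower bound on the mass density and upper bounds on the mass, energy and entropy densities. Henderson–Snelson–Tarfulea [HST] removed the lower bound and the entropy bound in $\mathbb R^3$. Their datum must be bounded below on a ball in phase space, and their constants depend on that ball and on time.

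For cutoff kernels on the torus, see also the recent works [HJKLP, Le]. We claim no novelty in the periodic cutoff case.

### 1.2 Setting

**Kernel.** After the usual symmetrization, $b\geq 0$ is supported in $(0,\pi/2]$. We assume that $\Phi(r)$ is comparable to $r^\gamma$ or to $\langle r\rangle^\gamma$, with $\gamma>-d$, and that $b\ge c>0$ on $[\pi/2-\theta_0,\pi/2]$ for some small $\theta_0>0$. We also assume one of the following.

* **(C)** $\int b\,d\sigma<\infty$. In this case we put $\nu=0$.
* **(N)** For some $\nu\in(0,2)$, we have $b\le C\theta^{1-d-\nu}$, and $b\ge c\theta^{1-d-\nu}$ for $\theta\le\theta_0$. Moreover $\Phi$ is locally Lipschitz on $(0,\infty)$ with $r|\Phi'|\le C\Phi$.

The condition on $\Phi'$ serves only for the standard cancellation lemma.

**Moment bound.** Throughout, $f\geq0$ is measurable and, for some $\Lambda,q\geq 0$, a.e. $z$ and all $v$,
$$\int f(z,v_*)\,\Phi(|v-v_*|)\langle v-v_*\rangle^{\nu}\,dv_*\le\Lambda\langle v\rangle^q.\tag{H}$$
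This follows from a bound on $\int f\langle v\rangle^{(\gamma+\nu)_+}dv$, together with an $L^p_v$ bound, $p>d/(d+\gamma)$, if $\Phi$ is singular at $0$. If $\gamma\ge0$ and $\gamma+\nu\le2$, bounded mass and energy densities suffice.

**Domain.** We consider three cases.

* **(P)** $\Omega=\mathbb T^d$.
* **(S)** $\Omega$ is bounded, open and connected. Near each boundary point it is, after a rotation, the subgraph of a continuous $W^{1,1}$ function. We put $\alpha=0$.
* **(M)** $\Omega$ is a bounded connected Lipschitz domain, and $\alpha(z)\in[0,1]$ is measurable.

Let $n$ be the outer normal, $\Sigma=(0,T)\times\partial\Omega\times\mathbb R^d$ and $\mathcal R_xv=v-2(v\cdot n)n$. The boundary values $\bar f\geq0$ must satisfy, a.e. where $v\cdot n<0$,
$$\bar f(z,v)\ge(1-\alpha)\bar f(z,\mathcal R_xv)+\alpha M_w(z,v)J(z),\qquad J=\int\bar f\,(v\cdot n)_+\,dv.\tag{1.1}$$
Of the wall distribution we require only $M_w\ge c_we^{-|v|^2/c_w}$ for some $c_w>0$.

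**Solutions.** We use a renormalized formulation in the spirit of [AV, Mi]. Let $Q_\varepsilon$ be the operator with angular kernel $b1_{\theta\ge\varepsilon}$. We call $f$ a *supersolution* if there is $\bar f$ satisfying (1.1) such that, for a.e. $k>0$ and all $0\le\phi\in C_c^\infty((0,T)\times\overline\Omega\times\mathbb R^d)$,
$$-\int(k-f)_+X\phi+\int_\Sigma(k-\bar f)_+\phi\;v\cdot n+\lim_{\varepsilon\to0}\int\phi\,1_{f<k}\,Q_\varepsilon(f,f)\le0.\tag{1.2}$$
Under (H) the limit always exists in $(-\infty,\infty]$; see (2.5).

Classical solutions satisfy (1.2) with equality. So do the mild solutions of [B1, B2, Su]. Those are absolutely continuous along almost every segment of free flight, and one applies the chain rule on each segment. Without cutoff, their $W^{2,\infty}_v$ bound and Lemma 3 give $Q_\varepsilon(f,f)\to Q(f,f)$ locally boundedly.

### 1.3 Results

**Theorem 1.** *Assume (C) or (N), and (P), (S) or (M). Let $f$ be a supersolution on $(0,T)$, with $T\le T_0<\infty$, satisfying (H). Suppose that, for some $\ell,\mu,R>0$,*
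$$\big|\{(t,x,v)\in(0,T)\times\Omega\times B_R:\ f\ge\ell\}\big|\ge\mu.\tag{1.3}$$
*Then*
$$f(t,x,v)\ge ce^{-C|v|^2}\quad\text{a.e. in }(T-c,T)\times\Omega\times\mathbb R^d.$$
*The constants $c,C>0$ depend only on $d,\mathsf B,\Omega,c_w,\Lambda,q,T_0,\ell,\mu,R$.*

**Corollary 2.** *Let $f$ be a supersolution on $(0,T)$, with $T\le\infty$, satisfying (H). Let $0<\tau<T$.*

*(a) If $f$ is not a.e. zero for $t<\tau$, then it has a Gaussian lower bound on $(\tau,T_1)\times\Omega\times\mathbb R^d$ for every finite $T_1\le T$.*

*(b) Suppose that, for a.e. $t$, the integrals over $\Omega\times\mathbb R^d$ satisfy*
$$\iint f\ge M_0>0,\qquad\iint|v|^2f\le E_0,\qquad\iint f\log_+f\le H_0.$$
*Then $f\ge ce^{-C|v|^2}$ a.e. in $(\tau,T)\times\Omega\times\mathbb R^d$. The constants depend only on $d,\mathsf B,\Omega,c_w,\Lambda,q,\tau,M_0,E_0,H_0$.*

In cases (P) and (S), the conservation laws and the H-theorem, when they hold, give $M_0,E_0,H_0$ from the initial datum. Remark 12 covers the borderline singularity $b\approx\theta^{1-d}$ under Briant's $W_v^{2,\infty}$ assumption.

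**What is new.**

1. Without cutoff, the bound in domains with boundary is Gaussian, and no $W^{2,\infty}_v$ bound is needed. This is new even in a ball.
2. With or without cutoff, $C^2$ boundaries are replaced by Lipschitz ones, and by boundaries with cusps for specular reflection.
3. Continuity is replaced by (1.3), which is also necessary for the conclusion.
4. Without cutoff, the bound is uniform in time with no assumed lower bound on the density and no local entropy bound. This is new even on the torus.

Maxwellians show that the exponent $2$ is optimal. For $\gamma\geq0$, Maxwellians with temperature tending to $0$ show that the dependence on $H_0$ cannot simply be dropped. Like the results of §1.1, ours are conditional on local moment bounds.

**Method.** Section 3 spreads a lower bound from a small ball, which we call a seed. It uses the spreading of [Ca, PW, Mo], barriers as in [IMS, HST], and chains of segments as in [Su]. The study of grazing trajectories is replaced by the identity
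$$|\mathcal R_xv-v_0|^2=|v-v_0|^2+4(v\cdot n)(v_0\cdot n).\tag{1.4}$$
It shows that decreasing functions of $|v-v_0|$ are subsolutions of the specular condition wherever $v_0\cdot n\ge0$.

Sections 4–6 produce a seed from (1.3). Without cutoff, the difficulty is that the collision operator is elliptic only where there is mass. We use a De Giorgi iteration that shrinks the set where $f$ is small and the set where ellipticity fails at the same time. Combining De Giorgi's method with velocity averaging follows [GIMV]. The use of the nonlocal good term follows [Si, OS].

**Conventions.** A constant is *controlled* if it depends only on the parameters in Theorem 1. The letters $c,C$ denote such constants. Inequalities for $f$ hold a.e., and spatial sets are intersected with $\Omega$ where necessary. We put $|z|=\max(|t|,|x|)$ and write $\mathbb B_r(z)$ for the corresponding balls.

## 2. Collision estimates and comparison

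Let $d\pi=\delta_0(h\cdot w)\,dh\,dw$, a symmetric measure on pairs of orthogonal vectors. Carleman's representation (see [Si]) is
$$\iint F(v',v'_*)\,d\sigma\,dv_*=2^{d-1}\int F(v+h,v+w)\,|h+w|^{2-d}\,d\pi,\tag{2.1}$$
with $|v-v_*|=|h+w|$ and $\tan(\theta/2)=|h|/|w|$. Hence
$$Q(f,\phi)(v)=\mathrm{p.v.}\int K(v,v')(\phi(v')-\phi(v))\,dv'+\phi(v)\,Q(f,1)(v),$$
where
$$K(v,v+h)=\frac{2^{d-1}}{|h|}\int_{h^\perp}f(v+w)\,\mathsf B\,|h+w|^{2-d}\,dw\tag{2.2}$$
is even in $h$. The adjoint of $Q(f,\cdot)$ is $\mathcal A\phi=\iint\mathsf Bf_*(\phi'-\phi)\,d\sigma\,dv_*$.

**Lemma 3.** *For $0<r\le1$,*
$$|Q(f,\phi)(v)|+|\mathcal A\phi(v)|\le C\langle v\rangle^qr^{-\nu}\sum_{j=0}^2r^j\|\nabla^j\phi\|_\infty.$$
*The truncated operators obey the same bound and converge pointwise. For $\phi\in C_c^\infty$, the functions $\mathcal A_\varepsilon\phi$ converge in $L^1_v$ and are bounded there uniformly in $z$.*

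*Proof.* Integrating first over $h\in w^\perp$ in (2.1) gives, for $G\ge0$, the identity behind the cancellation lemma of [ADVW]:
$$\int K(v,v+h)G(|h|)\,dh=\int f(v+w)\int b\,\frac{\Phi(|w|/\cos\frac\theta2)}{\cos^d\frac\theta2}\,G\big(|w|\tan\tfrac\theta2\big)\,d\sigma\,dw.$$
For $A\ge1$ we have $\int b\min(1,A^2\theta^2)\,d\sigma\le CA^\nu$. So (H) gives
$$\int K(v,v+h)\min(1,|h|^2/r^2)\,dh\le C\langle v\rangle^qr^{-\nu}.\tag{2.3}$$
Since $K$ is even in $h$, this bounds the principal value.

Taking $G=1$ for the truncated kernels gives $|Q(f,1)|\le C\langle v\rangle^q$. In case (N) this uses
$$\big|\cos^{-d}\tfrac\theta2\;\Phi(s/\cos\tfrac\theta2)-\Phi(s)\big|\le C\theta^2\Phi(s).$$

For fixed $\theta$, we have $|v'-v|=|v-v_*|\sin\frac\theta2$, and the azimuthal mean of $v'-v$ is $(v_*-v)\sin^2\frac\theta2$. The mean of $\phi'-\phi$ is therefore bounded by
$$C\min\big(1,\langle v-v_*\rangle^2\theta^2/r^2\big)\sum_j r^j\|\nabla^j\phi\|_\infty.$$
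This bounds $\mathcal A\phi$. The pointwise limits follow by dominated convergence.

Finally, let $\operatorname{supp}\phi\subset B_L$ with $L\ge1$. Outside $B_{2L}$ we have $|\mathcal A_\varepsilon\phi|\le\iint\mathsf Bf_*|\phi'|$. The integral of this function over $|v|>2L$ equals $\int|\phi(v)|\int_{|v'|>2L}K\,dv'dv$, which is bounded by (2.3). ∎

**Lemma 4.** *Let $U=B_r(v_0)$ and $m_r=r^d\inf_{[r/2,2r]}\Phi$.*

*(a) If $0<\xi\le\frac14$, then $Q^+(1_U,1_U)\ge c\,\xi^{2d-1}m_r$ for $|v-v_0|\le\sqrt2(1-\xi)r$.*

*(b) There is $\varepsilon_*=\varepsilon_*(d,\theta_0)>0$ such that $|U\setminus S|\le\varepsilon_*|U|$ implies $Q^+(1_S,1_S)\ge c\,m_r$ on $U$.*

*Only angles $\theta\geq\pi/2-\theta_0$ are used.*

*Proof.* Translate and scale in (2.1) so that $U=B_1$. Put $p=1-\xi$ and write $v=se$, with $|e|=1$ and $0\le s\le\sqrt2p$. Take a unit vector $e'\perp e$, and put $h_0,w_0=p(-e\pm e')/\sqrt2$. Then $h_0\perp w_0$ and
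$$|v+h_0|^2=|v+w_0|^2=s^2-\sqrt2sp+p^2\le p^2.$$
Let $\Gamma$ be the set of orthogonal pairs with $|h|\le|w|$ within distance $c\xi$ of $(h_0,w_0)$. On $\Gamma$ we have $v+h,v+w\in U$, $\ \frac12\le|h|,|w|\le1$, and $\theta\in[\frac\pi2-\theta_0,\frac\pi2]$. Also $\pi(\Gamma)\ge c\xi^{2d-1}$. This proves (a).

For (b), take $\xi=\frac14$, so that $\sqrt2p>1$. Both marginals of $\pi|_\Gamma$ have bounded density. Discarding the pairs with $v+h\notin S$ or $v+w\notin S$ therefore costs at most $C\varepsilon_*\le\pi(\Gamma)/2$. ∎

Let $\psi(z,v)$ be smooth and bounded, with bounded derivatives. Put $u=(\psi-f)_+$, $\bar u=(\psi-\bar f)_+$ and
$$D_\psi=\int K(v,v')\Big[1_{f<\psi}(v)\,(f-\psi)_+(v')+1_{f\ge\psi}(v)\,(\psi-f)_+(v')\Big]dv'\ \ge0.$$

**Lemma 5.** *For every test function $\phi\geq0$ as in (1.2),*
$$-\int u\,(X\phi+\mathcal A\phi)+\int_\Sigma\bar u\,\phi\;v\cdot n+\int\phi D_\psi\le\int_{f<\psi}\phi\,\big(X\psi-Q(f,\psi)\big).\tag{2.4}$$

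*Proof.* Let $w=\psi-f$. Let $\eta$ be smooth and convex, zero on $(-\infty,0]$, with $\eta''$ supported in $[0,\kappa]$ and $\int\eta''=1$. Put
$$D^\eta_\varepsilon=\int K_\varepsilon(v,v')\big[\eta(w(v'))-\eta(w(v))-\eta'(w(v))(w(v')-w(v))\big]dv'\ge0.$$
Writing $Q_\varepsilon(f,f)=Q_\varepsilon(f,\psi)-Q_\varepsilon(f,w)$, we find
$$\begin{aligned}\int\phi\,\eta'(w)Q_\varepsilon(f,f)=\int\Big[&\phi D^\eta_\varepsilon-\eta(w)\mathcal A_\varepsilon\phi+\phi\,\eta'(w)Q_\varepsilon(f,\psi)\\&+\phi\,(\eta(w)-w\eta'(w))\,Q_\varepsilon(f,1)\Big].\end{aligned}\tag{2.5}$$
The first term increases as $\varepsilon\downarrow0$. The others are bounded and converge, by Lemma 3. The same holds for $\eta(s)=s_+$ and $\psi=k$, which shows that the limit in (1.2) exists.

Test (1.2) with $\phi\,\eta''(\psi-k)$ and integrate over $k\in\mathbb R$. All terms vanish for $k\le0$. The decomposition just described allows us to exchange the limit with the integral in $k$. We use
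$$\int(k-f)_+\eta''(\psi-k)\,dk=\eta(w),$$
$$\int(k-f)_+\eta'''(\psi-k)\,dk=\int1_{f<k}\,\eta''(\psi-k)\,dk=\eta'(w).$$
The result is
$$-\int\eta(w)X\phi+\int_\Sigma\eta(\psi-\bar f)\,\phi\;v\cdot n+\lim_{\varepsilon\to0}\int\phi\,\eta'(w)Q_\varepsilon(f,f)\le\int\phi\,\eta'(w)X\psi.$$
Insert (2.5) and let $\kappa\to0$. We have $|\eta(w)-w\eta'(w)|\le\kappa$. Fatou's lemma for the term $D^\eta$ gives (2.4). ∎

**Lemma 6 (comparison).** *On a time interval $(t_0,t_1)$, let $\psi\le0$ for large $|v|$, and let $f\ge\psi$ for $t$ near $t_0$. Assume:*

*(i) $X\psi-Q(f,\psi)\le D_\psi$ on $\{f<\psi\}$.*

*(ii) At boundary points with $v\cdot n<0$ and $\psi>0$, we have $\psi(z,v)\le\psi(z,\mathcal R_xv)$ and, in case (M), $\psi\le M_wJ$.*

*Then $f\ge\psi$. If $\psi\le0$ on $\{v\cdot n<0\}$, then also $\bar f\ge\psi$ on $\{v\cdot n>0\}$.*

*Proof.* By (1.1) and (ii), $\bar u(z,v)\le\bar u(z,\mathcal R_xv)$ when $v\cdot n<0$. Hence $\int\bar u\,v\cdot n\,dv\ge0$.

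Take $\phi=\vartheta(t)\chi(v)$, where $\vartheta\geq0$, $0\le\chi\le1$, and $\chi=1$ wherever $\psi>0$. Where $u>0$, the function $\chi$ attains its maximum, so $\mathcal A\phi\le0$ there. By (2.4) and (i),
$$-\int\vartheta'u+\int_\Sigma\vartheta\,\bar u\;v\cdot n\le0.$$
Thus $\iint u\,dx\,dv$ is nonincreasing in $t$, and so it vanishes. The boundary term then vanishes too, which gives the last assertion. ∎

**Lemma 7 (interior estimate).** *Let $\psi\in C_c^\infty((0,T)\times\Omega\times\mathbb R^d)$ and $\mathcal F=\int_{f<\psi}|X\psi-Q(f,\psi)|$. Then, for all $\phi\in C_c^\infty$,*
$$\int D_\psi\le\mathcal F,\qquad\Big|\int uX\phi\Big|\le2\mathcal F\|\phi\|_\infty+\int u|\mathcal A\phi|,\qquad\operatorname*{ess\,sup}_t\iint u\,dx\,dv\le2\mathcal F.$$

*Proof.* By (2.4), the distribution
$$\mathfrak m(\phi)=\int u(X\phi+\mathcal A\phi)+\int_{f<\psi}\phi\,(X\psi-Q(f,\psi))$$
is a nonnegative measure in the interior, and $\mathfrak m\ge D_\psi$. If $0\le\phi\le1$ and $\phi=1$ near $\operatorname{supp}\psi$, then $\mathfrak m(\phi)\le\mathcal F$. So $\mathfrak m$ has mass at most $\mathcal F$, which gives the first two bounds.

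Now take test functions equal to a function of $t$ on $\operatorname{supp}\psi$, and let the velocity cutoff tend to $1$. This shows that $t\mapsto\iint u$ has total variation at most $2\mathcal F$. ∎

## 3. From a seed to the Gaussian bound

For $I=(t_0,t_1)\subset(0,T)$, write $I^\varepsilon=(t_0+\varepsilon,t_1)$.

**Lemma 8 (spreading).** *Let $f\ge a$ on $I\times B_\varrho(y)\times B_r(v_0)$, where $0<a\le1$ and $\varrho=\infty$ is allowed. On $\partial\Omega\cap B_\varrho(y)$, assume $v_0\cdot n\ge0$ and, in case (M), $J\ge J_0$ for $t\in I$. Put $W=1+|v_0|+r+1/r$. Then, for $0<\xi\le\frac18$ and $0<\varepsilon<1$,*
$$f\ge m:=\min\big\{c\,\varepsilon(\xi/W)^Ca^2,\ cJ_0e^{-CW^2}\big\}$$
*on $I^\varepsilon\times B_{\varrho-\varepsilon}(y)\times B_{\sqrt2(1-2\xi)r}(v_0)$. The second entry is omitted in cases (P) and (S).*

*Proof.* Take $\psi=m\,\vartheta(t)\zeta(x)\chi(|v-v_0|)$, with standard cutoffs equal to $1$ on the target set. We require that $\vartheta$ vanish near $t_0$, that $\zeta$ be supported in $B_\varrho(y)$, and that $\chi$ be nonincreasing and vanish beyond $\sqrt2(1-\xi)r$.

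On $\{f<\psi\}$, Lemma 3 gives
$$|X\psi-Q(f,\psi)|\le Cm\,(W/\varepsilon+W^{q+2}\xi^{-2}).$$
Since $\psi\le a/2$, Lemma 4(a) gives, on the same set,
$$D_\psi\ge\tfrac12a^2Q^+(1_{B_r(v_0)},1_{B_r(v_0)})\ge ca^2\xi^{2d-1}W^{-d-|\gamma|}.$$
So condition (i) of Lemma 6 holds. Condition (ii) follows from (1.4) and the second entry in $m$. ∎

With $\xi=\frac18$ the radius grows by the factor $3\sqrt2/4>1$. Finitely many applications therefore reach any prescribed velocity radius, with arbitrarily small losses in $t$ and $x$.

Call $v_0$ *admissible* in a set $U$ if, a.e. on $\partial\Omega\cap U$, we have $v_0\cdot n\ge0$ in case (S) and $v_0\cdot n\ge1$ in case (M). If $U$ does not meet the boundary, every $v_0$ is admissible.

**Lemma 9 (one step).** *There is $C_0=C_0(d)$, and for each $V\ge1$ there is $h_0(V)>0$, with the following property. Let $0<h\le h_0(V)$, $\varrho>C_0h$ and $I+h\subset(0,T)$. Let $|v_0|\le V$ be admissible in $B_{\varrho+2hV}(y)$. If $f\ge a>0$ on $I\times B_\varrho(y)\times B_{V+1}$, then*
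$$f\ge a'\quad\text{on }(I^\varepsilon+h)\times B_{\varrho-C_0h}(y+hv_0)\times B_{V+1}.$$
*Here $a'>0$ depends only on $a,V,\varepsilon$, a lower bound for $h$, and controlled constants.*

*Proof.* Let $\zeta\in C_c^\infty(B_1)$ be radial, nonincreasing and equal to $1$ on $B_{1/2}$. Put $C_1=8\|\nabla\zeta\|_\infty$ and $C_0=2C_1$. For $s\in I$ and $y'\in B_{\varrho-C_1h}(y)$, consider
$$\psi=a\Big[\zeta\Big(\frac{x-y'-(t-s)v_0}{C_1h}\Big)\zeta(v-v_0)-\frac{t-s}{4h}\Big],\qquad s<t<\min(s+2h,T).$$
We have $f\ge\psi$ for $t$ near $s$. On $\{\psi>0\}$ we have $X\psi\le-a/(8h)$ and $|Q(f,\psi)|\le C(V)a$. So (i) of Lemma 6 holds for $h\le h_0(V)$.

In case (S), condition (ii) follows from (1.4). In case (M), $\psi>0$ forces $|v-v_0|<1$, and hence $v\cdot n>0$.

Therefore $f\ge\psi$. Varying $s$ and $y'$ gives
$$f\ge a/2\quad\text{on }(I+h)\times B_{\varrho-C_1h}(y+hv_0)\times B_{1/2}(v_0).$$
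In case (M) the same bound holds for $\bar f$, so $J\ge ca$ on that part of the boundary. Now apply Lemma 8 until the velocity radius exceeds $2V+1$, losing at most $\varepsilon$ in time and $C_1h$ in space. ∎

We say that $f$ has a *$\delta$-seed* if
$$f\ge\delta\quad\text{on }(s-\delta,s)\times B_\delta(y)\times B_\delta(v_1)$$
for some $s\in[\delta,T-\delta]$, some ball $B_\delta(y)\subset\Omega$, and some $|v_1|\le1/\delta$.

**Proposition 10.** *If $f$ has a $\delta$-seed with $\delta$ controlled, then $f\ge ce^{-C|v|^2}$ on $(T-\delta/4,T)\times\Omega\times\mathbb R^d$.*

*Proof.* **Geometry.** For each $x_*\in\partial\Omega$, the graph property gives a unit vector $e$ and radii $0<r_*\le\varrho_*$ such that
$$n\cdot e\ge\varkappa\ \text{ a.e. on }\partial\Omega\cap B_{3\varrho_*}(x_*),\qquad\overline B_{r_*}(x_*-\varrho_*e)\subset\Omega.$$
Here $\varkappa=0$ in case (S), and $\varkappa>0$ in case (M). Finitely many balls $B_{r_*/2}(x_*)$ cover $\partial\Omega$.

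Choose a compact set $\mathcal K\subset\Omega$ containing the rest of $\Omega$, the corresponding balls $B_{r_*}(x_*-\varrho_*e)$, and all points at distance at least $\delta$ from $\partial\Omega$. By connectedness, there are $L,d_0>0$ such that any two points of $\mathcal K$ are joined by a path in $\Omega$ of length at most $L$ that stays at distance at least $d_0$ from $\partial\Omega$. On the torus, take $\mathcal K=\Omega$ and $d_0$ small.

Fix $V\ge2C_0+2L/\delta$ so large that, in every chart,
$$C_0\varrho_*/V\le r_*/2,\qquad\varrho_*/V\le\delta/2,\qquad V\varkappa\ge1\ \text{ in case (M)}.$$
Then fix a large controlled integer $N$ and put $\varepsilon=\delta/(4N+2)$. By Lemma 8, $f\ge c$ on $(s-\delta+\varepsilon,s)\times B_{\delta/2}(y)\times B_{V+1}$.

**Interior.** Let $s'\in[\delta/2,T-s]$ and $h=s'/N$. For $N$ large we have $h\le h_0(V)$ and $2(C_0+V)h\le\min(d_0,\delta/2)$.

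Apply Lemma 9 with all $|v_0|\le V$. For $y'$ on one of the paths, a bound on $B_{2C_0h}(y')$ gives, a time $h$ later, a bound on $B_{hV}(y')$. This ball contains $B_{2C_0h}(y'')$ whenever $|y''-y'|\le h(V-2C_0)$. Since $Nh(V-2C_0)\ge L$, after $N$ steps
$$f\ge c\quad\text{on }\big(s+s'-\delta+(N+1)\varepsilon,\ s+s'\big)\times\mathcal K\times B_{V+1}.\tag{3.1}$$

**Boundary.** In a given chart, start from (3.1) with $s'=T-s-\varrho_*/V$. Apply Lemma 9 a further $N$ times, with $v_0=Ve$ and $h=\varrho_*/(VN)$. The successive spatial balls are
$$B_{r_*-iC_0h}\big(x_*-(1-i/N)\varrho_*e\big),\qquad0\le i\le N.$$
Their enlargements by $2hV$ lie in $B_{3\varrho_*}(x_*)$, where $v_0$ is admissible. The last ball contains $B_{r_*/2}(x_*)$.

Together with (3.1) for $s'=T-s$, this gives $f\ge a_0$ on $(T-\delta/2,T)\times\Omega\times B_1$, with $a_0\in(0,1]$ controlled. In case (M), the proof of Lemma 9 also gives $J\ge c$ on $(T-\delta/2,T)\times\partial\Omega$.

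**Large velocities.** Iterate Lemma 8 with $\varrho=\infty$, $v_0=0$, $r_0=1$, $\xi_j=2^{-j-3}$ and $\varepsilon_j=2^{-j-3}\delta$. The radii satisfy $\frac122^{j/2}\le r_j\le2^{j/2}$. We obtain $f\ge e^{-A_j}$ on $(T-\delta/4,T)\times\Omega\times B_{r_j}$, with
$$A_{j+1}\le\max\{2A_j+C(j+1),\ C2^j\}.$$
Dividing by $2^{j+1}$ shows that $2^{-j}A_j$ is bounded. For given $v$, the least $j$ with $|v|<r_j$ satisfies $2^j\le C\langle v\rangle^2$. ∎

It remains to produce a seed from (1.3).

## 4. Velocity averaging

Let $\Pi_N$ be a standard smooth Fourier cutoff in $z$, whose symbol equals $1$ for frequencies up to $N$ and $0$ beyond $2N$. The next lemma is of the type proved in [LPT].

**Lemma 11.** *Let $u$ be compactly supported in $\mathbb R^{1+d}\times B_L$. Assume $|u|\le1$, $\|u\|_1\le a$ and*
$$\Big|\int uX\phi\Big|\le a\sup_z\|\phi(z,\cdot)\|_{C^2}\quad\text{for all }\phi\in C_c^\infty.$$
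*Let $\rho=\int u\,dv$ and $\varsigma=1/(4d+4)$. With $C=C(d,L)$:*

*(a) For $N\ge1$, we have $\rho-\Pi_N\rho=\rho_1+\rho_2$ with $\|\rho_1\|_2^2+\|\rho_2\|_1\le CN^{-1/4}a$.*

*(b) For $0<\eta\le1$, we have $|\{|\rho|>\eta\}|\le C\eta^{-3}a^{1+\varsigma}$.*

*Proof.* Put $\Delta_N=\Pi_{2N}-\Pi_N$, $\bar v=(1,v)$ and $h=N^{-3/4}$. Write $\Delta_N\rho=\rho'+\rho''$, where
$$\rho'(z)=\int\frac1h\int_0^h\Delta_Nu(z-s\bar v,v)\,ds\,dv.$$
For a frequency $\zeta$, we have $|\{v\in B_L:|\zeta\cdot\bar v|\le s\}|\le Cs/|\zeta|$. Hence
$$\int_{B_L}\min\big(1,|h\zeta\cdot\bar v|^{-2}\big)\,dv\le\frac C{h|\zeta|}.$$
Cauchy–Schwarz and Plancherel give $\|\rho'\|_2^2\le C(hN)^{-1}a=CN^{-1/4}a$.

For a test function $G(z)$ with $|G|\le1$, we have $\int\rho''G=-\int uX\phi$, where
$$\phi(z,v)=\int_0^h(1-s/h)\,\Delta_NG(z+s\bar v)\,ds.$$
We may cut off $\phi$ away from the support of $u$. Since $\|\phi\|_{C^2_v}\le Ch(hN)^2$, we get $\|\rho''\|_1\le CN^{-1/4}a$. Summing over $N,2N,4N,\dots$ proves (a).

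For (b), note that $\|\Pi_N\rho\|_\infty\le C_2N^{d+1}a$, and choose $N^{d+1}=\eta/(3C_2a)$. If $N\ge1$, part (a) and Chebyshev's inequality give the bound $C\eta^{-2}a(a/\eta)^\varsigma$. If $N<1$, use the bound $a/\eta\le C(a/\eta)^{1+\varsigma}$. ∎

**Localization.** We may assume $\ell\le1$ and $R\ge2$. Put $S(z)=\{v\in B_R:f(z,v)\ge\ell\}$. In (1.3), discard a thin neighbourhood of the boundary of $(0,T)\times\Omega$ and cover the rest by small balls. We obtain controlled $d_1,\mu_1\in(0,1)$ and a point $\hat z$ such that $\mathbb B_{4d_1}(\hat z)\subset(0,T)\times\Omega$ and
$$Z_0:=\{z\in\mathbb B_{d_1}(\hat z):|S(z)|\ge\mu_1\}\quad\text{satisfies}\quad|Z_0|\ge\mu_1.$$
Write $Z=\mathbb B_{d_1}(\hat z)$ and $Z'=\mathbb B_{2d_1}(\hat z)$. Fix a cutoff $\chi\in C_c^\infty(\mathbb B_{3d_1}(\hat z)\times B_{5R})$ equal to $1$ on $Z'\times B_{4R}$, and set
$$g=\min(f,\ell\chi)=\ell\chi-(\ell\chi-f)_+.$$
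Lemmas 3 and 7 give
$$\int D_{k\chi}\le C\quad(0<k\le\ell),\qquad\Big|\int gX\phi\Big|\le C\sup_z\|\phi(z,\cdot)\|_{C^2}.\tag{4.1}$$

Let $g^\lambda=g*_v\omega_\lambda$ be a standard mollification, with $\lambda\leq1$. Apply Lemma 11(a) to $c\lambda^{d+2}g(z,\cdot)\,\omega_\lambda(v-\cdot)$ for each $v$. This gives the first of the bounds
$$\begin{gathered}\|g^\lambda-\Pi_Ng^\lambda\|_{L^1(Z'\times\mathbb R^d)}\le C\lambda^{-d-2}N^{-1/8},\\ |\Pi_Ng^\lambda|\le C,\qquad\operatorname{Lip}(\Pi_Ng^\lambda)\le C(N+\lambda^{-1}).\end{gathered}\tag{4.2}$$
The other two hold because $g$ is bounded.

**Regular functions.** Call $F$ *regular* on $Z'\times B_{L+1}$ if, for every $\varepsilon\in(0,1)$, it lies within $L^1$ distance $C\varepsilon$ of a function with Lipschitz constant $C\varepsilon^{-C}$.

Let $F$ be regular. Let $\Psi$ be a measure-preserving bijection of $\mathbb R^{1+2d}$ that moves the points of $Z\times B_L$ by at most $s<d_1$. Then
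$$\int_{Z\times B_L}|F\circ\Psi-F|\le C\inf_\varepsilon(\varepsilon+\varepsilon^{-C}s)\le Cs^c.\tag{4.3}$$

Define the kinetic cylinders
$$\mathcal P_r(z_0,v_0)=\{|t-t_0|<r^\nu,\ |x-x_0-(t-t_0)v_0|<r^{1+\nu}\},\qquad\mathcal C_r=\mathcal P_r\times B_r(v_0).$$
In case (C), use $1$ in place of $\nu$ here and in (4.5). Average (4.3) over the maps $\Psi(t,x,v)=(t+s,\,x+sv+y,\,v+w)$ with $(s,y,w)\in\mathcal C_r(0,0)$. For small $r$ this gives
$$\int_{Z\times B_L}\frac1{|\mathcal C_r|}\int_{\mathcal C_r(z,v)}|F-F(z,v)|\ dz\,dv\le Cr^c.\tag{4.4}$$

To *rescale* $\mathcal C_r(z_0,v_0)$ to $\mathbb B_1\times B_1$ means to compose with
$$(t,x,v)\mapsto(t_0+r^\nu t,\ x_0+r^\nu tv_0+r^{1+\nu}x,\ v_0+rv).\tag{4.5}$$
In the new variables the transport operator is still $X$, and the collision terms are multiplied by $r^\nu$.

## 5. The seed with cutoff

Choose $c_1$ with $|B_{c_1}|=\mu_1/2$. Take $\tilde{\mathsf B}=\tilde\Phi\tilde b\le\mathsf B$ with nonnegative factors, where $\tilde\Phi\in C_c^\infty(0,\infty)$ is positive on $[c_1,2R]$ and $0\ne\tilde b\in C_c^\infty(\frac\pi2-\theta_0,\frac\pi2)$. Put $F=\tilde Q^+(g,g)$.

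Then $0\le F\le\min(C,Q^+(f,f))$, and $F$ is supported in $|v|<8R$. For $z\in Z_0$,
$$\int F\,dv=c\iint\tilde\Phi\,gg_*\,dv\,dv_*\ge c.$$
Hence, for a controlled $c_2>0$, we have $F\ge2c_2$ on a subset of $Z\times B_{8R}$ of measure at least $c$.

**The function $F$ is regular.** For smooth kernels supported in this way, Lions' theorem [Li] (see also [BD]) states that
$$\|\tilde Q^+(g,g)\|_{H_v^{(d-1)/2}}\le C\|g\|_{L^1_v}\|g\|_{L^2_v}.$$
So $\|F-F*_v\omega_\lambda\|_{L^1}\le C\lambda^{1/2}$. Moreover,
$$F*_v\omega_\lambda(z,w)=\iint g(z,v)g(z,v_*)\,\mathcal W\,dv\,dv_*,\qquad\mathcal W=\int\tilde{\mathsf B}\,\omega_\lambda(w-v')\,d\sigma.$$
The function $\mathcal W(w,v,v_*)$ and its Lipschitz constant are bounded by $C\lambda^{-d-1}$.

Replacing both factors $g$ by $g^{\lambda'}$, with $\lambda'=\lambda^{d+2}$, therefore costs $C\lambda$. By (4.2), replacing these by $\Pi_Ng^{\lambda'}$ costs a further $C\lambda$ in $L^1$, if $N$ is a large power of $1/\lambda$. The resulting function has Lipschitz constant $C\lambda^{-C}$. This proves regularity.

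**Removing the exceptional set.** Fix $\varepsilon_1>0$, small in terms of $d$ and $\varepsilon_*$. By (4.4), for a small controlled $r$ there is a cylinder $\mathcal C_r$, centred in $Z\times B_{8R}$, on most of which $F\geq c_2$. Precisely, after rescaling,
$$Q^+(f,f)\ge c\quad\text{on }(\mathbb B_1\times B_1)\setminus\mathcal N,\qquad|\mathcal N|\le\varepsilon_1.$$
Use (1.2) with some $k\in(1,2)$. By (H), for bounded velocities,
$$(X+C)\min(f,k)\ge\min(Q^+(f,f),1)$$
in distributions. Integrating along lines gives, in the rescaled variables,
$$f(z,v)\ge c\int_{1/8}^{1/4}\min(Q^+(f,f),1)(z-s\bar v,v)\,ds\quad\text{on }\mathbb B_{3/4}\times B_1.\tag{5.1}$$
We use (5.1) three times.

1. By Fubini and Chebyshev, $f\ge c$ on $\mathbb B_{3/4}\times B_1$ outside a set of measure $2\varepsilon_1$. Lemma 4(b) then gives $Q^+(f,f)\ge c$ on $(\mathbb B_{3/4}\setminus\mathcal N_1)\times B_1$, where $|\mathcal N_1|\le2\varepsilon_1/(\varepsilon_*|B_1|)$.

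2. For every $z\in\mathbb B_{1/2}$, the change of variables $(s,v)\mapsto z-s\bar v$ gives
$$\int_{B_1}\int_{1/8}^{1/4}1_{\mathcal N_1}(z-s\bar v)\,ds\,dv\le8^d|\mathcal N_1|.$$
So, for a.e. such $z$, we have $f(z,\cdot)\ge c$ on $B_1$ outside a set of measure $16\cdot8^d|\mathcal N_1|\le\varepsilon_*|B_1|$. Lemma 4(b) gives $Q^+(f,f)\ge c$ a.e. on $\mathbb B_{1/2}\times B_1$.

3. Hence $f\ge c$ on $\mathbb B_{1/4}\times B_1$.

In the original variables, this last set contains a $\delta$-seed with $\delta$ controlled. ∎

**Remark 12 (borderline singularity).** Theorem 1 also holds if $b\le C\theta^{1-d}$, $\Phi$ is as in (N), (H) holds with $\nu=1$, and $\|f(z,\cdot)\|_{W^{2,\infty}}\le\Lambda$.

Indeed, Sections 2–4 do not use the lower bound on $b$ near $0$. Since $b1_{\theta<\varepsilon}\le C\varepsilon\theta^{-d}$, Lemma 3 gives, for bounded $v$,
$$Q(f,f)\ge Q^+_\varepsilon(f,f)-C|\log\varepsilon|f-C\varepsilon.$$
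Choose $r$ above, independently of $\varepsilon$, so that also $Cr\le1/8$. Then (5.1) holds for $Q_\varepsilon^+$, with $c\varepsilon^{1/8}$ in place of $c$ and with an error $-C\varepsilon$. The three steps give the levels $c\varepsilon^{1/8}$, $c\varepsilon^{3/8}$ and $c\varepsilon^{7/8}$. Each dominates the error for a small controlled $\varepsilon$.

## 6. The seed without cutoff

Assume (N). Put
$$\rho=\int g\,dv,\qquad\rho_0=2^{-d-3}\ell\mu_1,\qquad E=\{z\in Z':\rho(z)\ge\rho_0\}.$$

### 6.1 Ellipticity on $E$

We first recall the cone of nondegeneracy from [Si]. There is a controlled $\bar r\in(0,1)$ with the following property. For $z\in E$ and $|v|\le4R$, there is a symmetric set $\Xi\subset\mathbb S^{d-1}$ with $|\Xi|\ge c$ such that
$$K(v,v+h)\ge c|h|^{-d-\nu}\quad\text{if }h/|h|\in\Xi\text{ and }|h|\le\bar r.\tag{6.1}$$

To see this, choose $c_3$ with $|B_{c_3}|=\rho_0/2$, and put
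$$I(e)=\int_{w\perp e,\ |w|\ge c_3}g(z,v+w)\,dw.$$
The function $I$ is even and bounded, and
$$\int I\,de=|\mathbb S^{d-2}|\int_{|w|\ge c_3}g(z,v+w)|w|^{-1}dw\ge c.$$
So $I\ge c$ on a symmetric set of measure at least $c$. For $|h|\le c_3\tan(\theta_0/2)$, formula (2.2) gives $K\ge c|h|^{-d-\nu}I(h/|h|)$. This proves (6.1).

We also use the following result.

> **Theorem** (Chaker–Silvestre [CS, Theorem 1.3]). Let $\tilde K\ge0$. Suppose that, for every ball $U$ and every $v\in U$, the inequality $\tilde K(v,v')\ge\lambda_0|v-v'|^{-d-\nu}$ holds for at least a fraction $\mu_0$ of the points $v'\in U$. Then, for every $G$,
> $$\iint_{B_2\times B_2}\tilde K\,|G(v)-G(v')|^2\ge c(d,\mu_0)\,\lambda_0\iint_{B_1\times B_1}\frac{|G(v)-G(v')|^2}{|v-v'|^{d+\nu}}.$$

For $z\in E$, define $\tilde K$ by adding $|v-v'|^{-d-\nu}$ to $K$ wherever $|v-v'|>\bar r$ or $|v|>4R$. The hypothesis then holds, because a symmetric cone with vertex in a ball fills a controlled fraction of that ball. Indeed, discard a thin band of directions nearly orthogonal to the direction of the centre. Of each remaining pair of opposite rays, one stays in the ball for a length comparable to its radius.

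For $z\in Z'$ and $v\in B_{4R}$, the definition of $D_\psi$ gives
$$\int_0^\ell D_{k\chi}\,dk\ge\frac12\int_{B_{4R}}K(v,v')\,|g(v')-g(v)|^2\,dv'.$$
The term added to $K$ contributes at most $C$ on $B_{4R}\times B_{4R}$. So (4.1) and the theorem, after a dilation, give $\int_E[g(z,\cdot)]^2_{H^{\nu/2}(B_{2R})}\,dz\le C$. Consequently
$$\|g-g^\lambda\|_{L^1(E\times B_{R+1})}\le C\lambda^{\nu/2}.\tag{6.2}$$

Let $\Theta$ equal $0$ below $\rho_0$, equal $1$ above $2\rho_0$, and be affine in between. Put $F=\Theta(\rho)g$. By (6.2), (4.2) and Lemma 11(a), the functions $\Theta(\Pi_N\rho)\,\Pi_Ng^\lambda$ approximate $F$ at a polynomial rate. So $F$ is regular on $Z'\times B_{R+1}$. Moreover,
$$F\le f,\qquad F=0\ \text{ for }z\in Z'\setminus E,\qquad F=\ell\ \text{ for }z\in Z_0,\ v\in S(z).\tag{6.3}$$

### 6.2 A De Giorgi step with partial ellipticity

Put $\varsigma'=\nu\varsigma/(4d)$.

**Lemma 13.** *Let $r\le\bar r$, $|v_0|\le R+1$, $\mathcal P_r(z_0,v_0)\subset Z'$ and $0<\kappa\le k\le1$. Suppose that $\{f<k\}$ fills at most a fraction $m$ of $\mathcal C_r(z_0,v_0)$, and that $E^c$ fills at most a fraction $m$ of $\mathcal P_r(z_0,v_0)$.*

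*Then $\{f<k-\kappa\}$ fills at most a fraction $C\kappa^{-4}m^{1+\varsigma'}$ of a.e. time slice of $\mathcal C_{r/4}(z_0,v_0)$.*

*Proof.* We may assume that $m$ is small. Rescale by (4.5), and write $\mathcal C_s=\mathcal C_s(0,0)$. By Lemma 3, the rescaled operators $Q(f,\cdot)$ and $\mathcal A$ are bounded from $C^2_v$ to $L^\infty(B_1)$, uniformly in $r$. The bound (6.1) now holds for $|h|\le1$. Put $\eta=m^{\varsigma/4}$.

*First truncation.* Take $0\le\psi_1\le k$, compactly supported in $\mathcal C_1$ and equal to $k$ on $\mathcal C_{1/2}$. By Lemma 7, the function $u_1=(\psi_1-f)_+$ satisfies the hypotheses of Lemma 11 with $a=Cm$. Hence
$$Y=\Big\{z:\int u_1\,dv>\kappa\eta/3\Big\}\quad\text{satisfies}\quad|Y|\le C\kappa^{-3}m^{1+\varsigma/4}.$$
For $z\in\mathcal P_{1/2}\setminus Y$,
$$|\{v\in B_{1/2}:f<k-\kappa/3\}|\le\eta.\tag{6.4}$$

*Second truncation.* Take $0\le\psi_2\le k-2\kappa/3$, supported in $\mathcal C_{1/3}$ and equal to $k-2\kappa/3$ on $\mathcal C_{1/4}$. Let $A=\{f<\psi_2\}$. Lemma 7 gives $\int D_{\psi_2}\le C|A|\le Cm$. We split $A$ into three parts.

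* The part over $Y$ has measure at most $C|Y|$.
* The part over $E^c\setminus Y$ has measure at most $C\eta m$, by (6.4).
* Let $(z,v)\in A$ with $z\in E\setminus Y$. The cone in (6.1), cut at a suitable radius $C\eta^{1/d}\le1/6$, has measure at least $2\eta$. By (6.4), $f-\psi_2\ge\kappa/3$ on at least half of it. Hence $D_{\psi_2}(z,v)\ge c\kappa\eta^{-\nu/d}$. This part therefore has measure at most $C\kappa^{-1}\eta^{\nu/d}m$.

Since $\nu<d$, we conclude that $|A|\le C\kappa^{-3}m^{1+\varsigma'}$.

By Lemma 7 again, $\iint(\psi_2-f)_+\,dx\,dv\le C|A|$ for a.e. $t$. On $\{f<k-\kappa\}\cap\mathcal C_{1/4}$ the integrand is at least $\kappa/3$. ∎

### 6.3 The iteration

Put $P=16/\varsigma'$, $r_j=4^{-j}$ and $\varrho_j=r_j^{1+\nu}/(R+1)$. Then
$$\mathbb B_{\varrho_j}(z_0)\times B_{r_j}(v)\subset\mathcal C_{r_j}(z_0,v)\quad\text{for }|v|\le R.\tag{6.5}$$
For $|t-t_0|<\varrho_j$, the time slices of these two sets have comparable measure.

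Let $j_0$ be a large controlled integer. No constant $c$ or $C$ in Steps 1 and 2 depends on $j_0$. Put $k_{j_0}=3\ell/4$ and $k_{j+1}=k_j-j^{-2}$, so that all $k_j\ge\ell/2$.

For a point $z_0$, define three fractions:

* $a_j(v)$ is the fraction of $\mathcal C_{r_j}(z_0,v)$ where $f<k_j$;
* $e_j(v)$ is the fraction of $\mathcal P_{r_j}(z_0,v)$ outside $E$;
* $\beta_j$ is the fraction of $\mathbb B_{\varrho_j}(z_0)$ outside $E$.

Since $8+(3-P)(1+\varsigma')\le-P-1$, Lemma 13 gives the implication
$$\begin{gathered}a_j(v),\,e_j(v)\le j^{3-P}\quad\Longrightarrow\\ \{f<k_{j+1}\}\text{ fills at most a fraction }Cj^{-P-1}\text{ of a.e. slice of }\mathcal C_{r_{j+1}}(z_0,v).\end{gathered}\tag{6.6}$$

We will find a ball $O$ of controlled radius such that, for every $z_0\in O$ and every $j\ge j_0$,
$$\beta_i\le i^{-P}\ \text{ for }\nu j_0/4\le i\le j,\qquad a_j\le j^{-P}\ \text{ on }G_j.\tag{6.7}$$
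Here $G_j\subset B_R$ may depend on $z_0$, and $|G_j|\ge\mu_1/2$.

**Step 1: initialization.** Let $\tilde\beta_i(z)$ be the fraction of $\mathbb B_{2\varrho_i}(z)$ outside $E$. Let $\tilde a(z,v)$ be the fraction of $\mathcal C_{2^{1/\nu}r_{j_0}}(z,v)$ where $f<3\ell/4$. Combine (6.3) with (4.3), for translations in $z$, and with (4.4). This gives
$$\int_{Z_0}\Big[\sum_{i\ge\nu j_0/4}\tilde\beta_i(z)+\int_{S(z)}\tilde a(z,v)\,dv\Big]dz\le Ce^{-cj_0}.$$
Choose $z_*\in Z_0$ at which the bracket is at most $Ce^{-cj_0}$. Put
$$O=\mathbb B_{\varrho_{j_0}}(z_*),\qquad G_{j_0}=\{v\in S(z_*):\tilde a(z_*,v)\le e^{-cj_0/2}\}.$$
For $j_0$ large, $|G_{j_0}|\ge3\mu_1/4$. For $z_0\in O$, $i\le j_0$ and $|v|\leq R$,
$$\mathbb B_{\varrho_i}(z_0)\subset\mathbb B_{2\varrho_i}(z_*),\qquad\mathcal C_{r_{j_0}}(z_0,v)\subset\mathcal C_{2^{1/\nu}r_{j_0}}(z_*,v).$$
Since $Ce^{-cj_0/2}\le j_0^{-P}$ for $j_0$ large, (6.7) holds for $j=j_0$.

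**Step 2: induction.** Assume (6.7) for $j$, and write $r=r_j$.

*Most tubes through $z_0$ lie mostly in $E$.* Suppose that $z\in\mathcal P_r(z_0,v)$ for some $|v|\le R$. Then
$$|z-z_0|\le(R+1)\max(|t-t_0|,r^{1+\nu})\le(R+1)r^\nu.$$
The set of such $v$ has measure at most
$$C\Big(\frac{r^{1+\nu}}{\max(|t-t_0|,r^{1+\nu})}\Big)^d\le C\Big(\frac{r^{1+\nu}}{\max(|z-z_0|,\varrho_j)}\Big)^d.$$
Let $i_0$ be the largest index with $\varrho_{i_0}\ge(R+1)r^\nu$. Then $\varrho_{i_0}\le Cr^\nu$ and $i_0\ge\frac\nu{1+\nu}j-C\ge\nu j/4$. Fubini's theorem and a decomposition into annuli give
$$\int_{B_R}e_j\,dv\le Cr^{-\nu}\int_{\mathbb B_{\varrho_{i_0}}(z_0)\setminus E}\frac{dz}{\max(|z-z_0|,\varrho_j)^d}\le Cr^{-\nu}\sum_{i=i_0}^j\varrho_i\beta_i\le Cj^{-P}.$$
Put $G_{j+1}=\{v\in G_j:e_j(v)\le j^{3-P}\}$. Then $|G_j\setminus G_{j+1}|\le Cj^{-3}$. For $j_0$ large these losses sum to at most $\mu_1/4$, so $|G_{j+1}|\ge\mu_1/2$. By (6.6),
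$$a_{j+1}\le Cj^{-P-1}\le(j+1)^{-P}\quad\text{on }G_{j+1}.$$

*These tubes supply mass near $z_0$.* Take a maximal disjoint family of balls of radius $r_{j+1}$ centred in $G_{j+1}$. Their union $U$ satisfies $|U|\ge2^{-d-1}\mu_1$.

By (6.5) and the slice bound in (6.6), the set $\{f<\ell/2\}$ fills at most a fraction $Cj^{-P-1}$ of $\mathbb B_{\varrho_{j+1}}(z_0)\times U$. On the other hand, for $z\in Z'\setminus E$,
$$|\{v\in U:f(z,v)\ge\ell/2\}|\le2\rho_0/\ell\le|U|/2.$$
Hence $\beta_{j+1}\le Cj^{-P-1}\le(j+1)^{-P}$. This completes the induction.

**Step 3: the seed.** By (6.7), $\beta_j\to0$ at every point of $O$. Lebesgue's density theorem gives $|O\setminus E|=0$.

Take $z_0=z_*$. Choose a large controlled $j$ such that $\mathcal P_{r_j}(z_*,v)\subset O$ for all $|v|\le R$, and pick $v_0\in G_j$. Put $j'=j+\lceil1/\nu\rceil$ and $\mathcal C=\mathcal C_{r_{j'}}(z_*,v_0)$.

For every $(z_1,v_1)\in\mathcal C$, the triangle inequality gives $\mathcal C_{r_{j'}}(z_1,v_1)\subset\mathcal C_{r_j}(z_*,v_0)$. The fractions based at $(z_1,v_1)$ therefore satisfy
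$$a_{j'}\le Cj^{-P}\le(j')^{3-P},\qquad e_i=0\quad\text{for all }i\ge j'.$$
Iterating (6.6) gives $a_i\to0$.

Let $\mathcal N=\mathcal C\cap\{f<\ell/2\}$. By dominated convergence,
$$\int_{\mathcal N}\frac{|\mathcal N\cap\mathcal C_{r_i}(z,v)|}{|\mathcal C_{r_i}|}\,dz\,dv\to0.$$
The same integral tends to $|\mathcal N|$, because $1_{\mathcal N}\circ\Psi\to1_{\mathcal N}$ in $L^1$ as the maps $\Psi$ used in (4.4) tend to the identity. Thus $|\mathcal N|=0$, that is, $f\ge\ell/2$ a.e. in $\mathcal C$.

By (6.5), $f$ has a $\delta$-seed with $\delta$ controlled. ∎

## 7. Proof of the main results

*Proof of Theorem 1.* Section 5 in case (C), and Section 6 in case (N), give a seed with controlled $\delta$. Apply Proposition 10. ∎

*Proof of Corollary 2.* (a) Condition (1.3) holds on $(0,\tau)$ for some $\ell,\mu,R$. Apply Theorem 1 on $(0,t)$ for each $t\in(\tau,T_1]$, with $T_0=T_1$.

(b) We may assume $H_0>0$. Put
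$$R^2=\frac{4E_0}{M_0},\qquad\log L=\frac{4H_0}{M_0},\qquad\ell=\frac{M_0}{4|\Omega||B_R|}.$$
For a.e. $t$, each of the sets $\{|v|\ge R\}$, $\{f>L\}$ and $\{|v|<R,\ f<\ell\}$ carries mass at most $M_0/4$. Hence $\{|v|<R,\ \ell\le f\le L\}$ has measure at least $M_0/(4L)$.

So (1.3) holds on every time interval of length $\tau$, with $\mu=\tau M_0/(4L)$. Apply Theorem 1 on $(t-\tau,t)$ for each $t\in(\tau,T)$. ∎

## References

[ADVW] R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, *Entropy dissipation and long-range interactions*, Arch. Ration. Mech. Anal. 152 (2000).

[AV] R. Alexandre, C. Villani, *On the Boltzmann equation for long-range interactions*, Comm. Pure Appl. Math. 55 (2002).

[B1] M. Briant, *Instantaneous filling of the vacuum for the full Boltzmann equation in convex domains*, arXiv:1302.1755.

[B2] M. Briant, *Instantaneous exponential lower bound for solutions to the Boltzmann equation with Maxwellian diffusion boundary conditions*, Kinet. Relat. Models 8 (2015).

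[BD] F. Bouchut, L. Desvillettes, *A proof of the smoothing properties of the positive part of Boltzmann's kernel*, Rev. Mat. Iberoam. 14 (1998).

[Ca] T. Carleman, *Sur la théorie de l'équation intégrodifférentielle de Boltzmann*, Acta Math. 60 (1933).

[CS] J. Chaker, L. Silvestre, *Coercivity estimates for integro-differential operators*, Calc. Var. PDE 59 (2020), arXiv:1904.13014.

[GIMV] F. Golse, C. Imbert, C. Mouhot, A. Vasseur, *Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation*, Ann. Sc. Norm. Super. Pisa 19 (2019).

[HJKLP] L. He, J.-C. Jiang, J.-I. Kim, D. Lee, S. Park, *A kinetic concentration criterion for large-data Boltzmann dynamics*, arXiv:2610.12093.

[HST] C. Henderson, S. Snelson, A. Tarfulea, *Self-generating lower bounds and continuation for the Boltzmann equation*, arXiv:2005.13668.

[IMS] C. Imbert, C. Mouhot, L. Silvestre, *Gaussian lower bounds for the Boltzmann equation without cut-off*, arXiv:1903.11278.

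[Le] D. Lee, *Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations*, arXiv:2611.23902.

[Li] P.-L. Lions, *Compactness in Boltzmann's equation via Fourier integral operators and applications I*, J. Math. Kyoto Univ. 34 (1994).

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, *A kinetic formulation of multidimensional scalar conservation laws and related equations*, J. Amer. Math. Soc. 7 (1994).

[Mi] S. Mischler, *Kinetic equations with Maxwell boundary conditions*, Ann. Sci. Éc. Norm. Supér. 43 (2010).

[Mo] C. Mouhot, *Quantitative lower bounds for the full Boltzmann equation I: periodic boundary conditions*, Comm. Partial Differential Equations 30 (2005).

[OS] Z. Ouyang, L. Silvestre, *Conditional $L^\infty$ estimates for the non-cutoff Boltzmann equation in a bounded domain*, arXiv:2305.02392.

[PW] A. Pulvirenti, B. Wennberg, *A Maxwellian lower bound for solutions to the Boltzmann equation*, Comm. Math. Phys. 183 (1997).

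[Si] L. Silvestre, *A new regularization mechanism for the Boltzmann equation without cut-off*, Comm. Math. Phys. 348 (2016).

[Su] J.-K. Su, *On the quantitative lower bounds for solutions to the Boltzmann equation in nonconvex domains*, arXiv:2505.03396.
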